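\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\def\hat{\widehat}
\def\tilde{\widetilde}
\allowdisplaybreaks

\begin{document}
\title{Minimax quantiles of discrete functionals:\\ optimal confidence by splitting the alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
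\maketitle

\begin{abstract}
The minimax risk of estimating the entropy of a distribution on $k$ symbols has been known for a decade, but the best possible dependence on the failure probability $\delta$ has not. We determine it through a general reduction. Write $L$ for $\log(1/\delta)$. For every functional that averages a fixed function of a conditional distribution over $k$ symbols, we prove that the minimax $(1-\delta)$th quantile with $n$ observations has the same order as the minimax \emph{risk} with $k/L$ symbols and $n/L$ observations. The constants are universal when $L \leq k$. The same holds for entropy up to an explicit additional term, and there is an analogue for testing. In particular, estimating entropy to accuracy $\varepsilon$ has sample complexity of order
\[
\frac{k}{\varepsilon\log(e+k/L)} + \frac{L\log^2 k}{\varepsilon^2},
\]
which can be of larger order than the sum of the constant-confidence sample complexity and the usual two-point term. We also obtain the minimax quantiles for total variation distance, and the sample complexity of testing conditional independence at every confidence level.
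\end{abstract}

\section{Introduction}

Many properties of a discrete distribution can be estimated or tested from a sample that is far too small to learn the distribution itself. The best-known instance is the Shannon entropy of a distribution on $k$ symbols. It can be estimated to within $\varepsilon$ from a sample of size of order
\begin{equation}\label{eq:constant}
\frac{k}{\varepsilon\log k} + \frac{\log^2 k}{\varepsilon^2},
\end{equation}
and from no smaller sample \citep{valiant2011,jiao2015,wu2016}. Sharp results of this type now exist for many functionals. Almost all of them concern the mean squared error, or a fixed failure probability such as $1/4$.

Suppose instead that the procedure may fail with probability at most $\delta$, and put $L \coloneqq \lceil\log(1/\delta)\rceil$. The general-purpose device for this is to run a constant-confidence procedure on about $L$ independent samples and report the median, or the majority decision. This multiplies the sample size by $L$, which is known to be wasteful. For testing identity, closeness and independence, \citet{diakonikolas2018,diakonikolas2021} found the correct dependence on $\delta$, with upper and lower bound arguments designed for each problem. For entropy, the sharpest upper bounds that we know of have the form $C_\beta\{k/(\varepsilon\log k) + (L/\varepsilon^2)^{1+\beta}\}$ for fixed $\beta > 0$ \citep{acharya2017,hao2019}, while the available lower bound is the sum of~\eqref{eq:constant} and $L\varepsilon^{-2}\log^2 k$. These differ by a polynomial factor when $L$ is large. Two questions therefore arise: what is the right answer for entropy, and is there a general way of passing from constant to high confidence that loses nothing?

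A natural language for both questions is that of \emph{minimax quantiles}, developed by \citet{ma2024}. Their central observation is that, for a lower bound at level $\delta$, two hypotheses need only overlap with probability of order $\delta$. They also show how to turn local risk bounds into quantile bounds. In several of their examples the minimax quantile is then the minimax risk plus a two-point term. For the functionals studied here we find a different rule. Let $\cM(k,n,\delta)$ be the minimax $(1-\delta)$th quantile of the absolute error with $k$ symbols and $n$ observations, and let $\cR(k,n)$ be the minimax root mean squared error. Ignoring rounding, we prove for a wide class of functionals that
\begin{equation}\label{eq:law}
\cM(k,n,\delta) \asymp \cR\Bigl(\frac{k}{L},\frac{n}{L}\Bigr).
\end{equation}
In terms of sample size, the price of confidence is that of solving $L$ problems, each on an alphabet $L$ times smaller. For comparison, the median device solves $L$ problems on the full alphabet.

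For the lower bound in~\eqref{eq:law}, we place independent copies of a least favourable prior on about $L$ disjoint parts of the alphabet, and apply the exponentially small overlap argument of \citet{ma2024} to the posterior distribution. With probability $e^{-O(L)}$, all of the parts mislead us in the same direction. For the upper bound, we split the alphabet into about $L$ parts and add up estimates from each. The obstacle is that a given constant-confidence estimator may fail arbitrarily badly, and a median cannot be used because different parts have different targets. We overcome this by showing that any such estimator can be converted into one with exponential tails, by diluting the data with an artificial symbol. Neither argument uses any information about how the risk $\cR$ is attained or bounded.

The general results are stated in Section~\ref{sec:setup}: Theorem~\ref{thm:estimation} makes~\eqref{eq:law} precise, and Theorem~\ref{thm:testing} is its counterpart for testing, including tolerant testing. In Section~\ref{sec:examples}, we combine them with known constant-confidence rates to treat entropy, total variation distance and conditional independence. For entropy, neither of the bounds quoted above turns out to be sharp: the factor $\log k$ in the first term of~\eqref{eq:constant} must be replaced by $\log(e+k/L)$, and the polynomial slack can be removed. Section~\ref{sec:proofs} contains the proofs of the general results. The published bounds on which we rely are stated in the Appendix, together with some auxiliary lemmas.

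\subsection{Related work}

The optimal rates for entropy at constant confidence are due to \citet{valiant2011}, \citet{jiao2015} and \citet{wu2016}, and those for total variation distance to \citet{jiao2018}. \citet{acharya2017} constructed rate-optimal estimators with small bounded differences, and hence very small failure probability, in order to analyse profile maximum likelihood; see also \citet{han2021}. \citet{hao2019} studied high-confidence property estimation in its own right, and showed that the median device is suboptimal. To our knowledge, matching upper and lower bounds across all confidence levels were not previously available for either functional.

In distribution testing, \citet{huang2013} obtained error exponents for uniformity testing with small samples. The high-confidence sample complexities of identity testing, and of closeness and independence testing, were then found by \citet{diakonikolas2018} and \citet{diakonikolas2021} respectively. \citet{gerber2023} gave further high-confidence results using classifier-based tests. For conditional independence, \citet{canonne2018} settled the constant-confidence problem when the two tested variables take boundedly many values; we are not aware of an earlier improvement on majority voting for small $\delta$.

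The lower bound methods of \citet{ma2024} have been extended to other information measures by \citet{esposito2026}, and to interactive and private problems by \citet{bongole2026}. For linear functionals on convex classes, quantiles are governed by a Hellinger modulus of continuity \citep{donoho1991,juditsky2009}. \citet{polyanskiy2021} used a modulus over mixtures to study the risk for sums of functions of many parameters; this is the closest general theory to ours, though our reductions do not pass through a modulus. \citet{mourtada2025} showed that dimension and confidence also interact when a discrete distribution is estimated in relative entropy.

Several of our ingredients are classical. These include the median device \citep{nemirovski1983}, the use of product priors as in direct product theorems, and the selection of a point from intersecting confidence intervals, which goes back to \citet{lepski1991} and was used to remove dependence on $\delta$ by \citet[Theorem~4.2]{devroye2016}.

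\subsection{Notation}

Let $\N \coloneqq \{1,2,\ldots\}$ and $[k] \coloneqq \{1,\ldots,k\}$. We use $\vee$ and $\wedge$ for maximum and minimum. Logarithms are natural, $H$ denotes Shannon entropy, and $\TV$ and $\KL$ denote total variation distance and Kullback--Leibler divergence. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive universal constants, and $\asymp_a$ hides constants that depend only on $a$. Estimators and tests may be randomised. Throughout, for $k,n \in \N$ and $\delta \in (0,1/4]$,
\[
L \coloneqq \lceil\log(1/\delta)\rceil \geq 2, \qquad k_\delta \coloneqq \lceil k/L\rceil \vee 2, \qquad n_\delta \coloneqq \lceil n/L\rceil, \qquad \Lambda \coloneqq \log(e+k/L).
\]

\section{Problem setup and main results}\label{sec:setup}

Fix a non-empty finite set $\cA$ and a non-empty class $\cC$ of distributions on $\cA$. Let $\cP_k$ be the set of distributions $P$ of a pair $(Z,W)$ on $[k]\times\cA$ such that the conditional distribution $P_z$ of $W$ given $Z=z$ belongs to $\cC$ whenever $P(Z=z)>0$. We regard $\cP_k$ as a subset of $\cP_{k+1}$.

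\begin{defn}[Decomposable functional]
A functional $F$ on $\bigcup_k \cP_k$ is \emph{decomposable} if there are a bounded function $f:\cC\to\mathbb{R}$ and $\gamma \geq 0$ such that
\[
F(P) = \sum_{z} P(Z=z) f(P_z) + \gamma H(Z).
\]
\end{defn}

No smoothness, or even continuity, is required of $f$. Entropy is the case $|\cA|=1$, $f=0$, $\gamma=1$. With $\gamma=0$, the definition covers the Bayes error of predicting $W$ from $Z$, conditional entropy, conditional mutual information, and the average treatment effect with a discrete confounder under an overlap condition. It also covers distances between two unknown distributions, with $W$ recording which of them was sampled. Properties defined through a fixed scale or reference distribution, such as support size or distance to uniformity, are not of this form.

On $\cP_k$, the functional takes values in an interval of length $B_k \coloneqq \sup f - \inf f + \gamma\log k$. We assume that $B_2>0$, since otherwise $F$ is constant. We use two identities. First, partition $[k]$ into $m$ blocks, let $w = (w_1,\ldots,w_m)$ be their probabilities under $P$, and let $P^{(j)}$ be $P$ conditioned on the $j$th block, with its symbols relabelled (any element of $\cP_1$ if $w_j=0$). Then
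\begin{equation}\label{eq:chain}
F(P) = \sum_{j=1}^m w_j F(P^{(j)}) + \gamma H(w).
\end{equation}
Second, fix $c_0 \in \cC$. For $P \in \cP_k$ and $t \in (0,1]$, the \emph{dilution} $P^{[t]} \in \cP_{k+1}$ draws from $P$ with probability $t$, and otherwise sets $Z=k+1$ and draws $W$ from $c_0$. By~\eqref{eq:chain},
\begin{equation}\label{eq:dilute}
F(P^{[t]}) = tF(P) + (1-t)f(c_0) + \gamma H(t,1-t).
\end{equation}

\begin{defn}[Minimax quantile and risk]
With infima taken over estimators $\hat F$ based on $n$ independent observations from $P$, let
\begin{align*}
\cM(k,n,\delta) &\coloneqq \inf_{\hat F}\sup_{P\in\cP_k}\inf\bigl\{r \geq 0: \Prob_P\bigl(|\hat F - F(P)|>r\bigr)\leq\delta\bigr\},\\
\cR(k,n) &\coloneqq \inf_{\hat F}\sup_{P\in\cP_k}\bigl\{\E_P|\hat F - F(P)|^2\bigr\}^{1/2}.
\end{align*}
\end{defn}

Both quantities are non-decreasing in $k$ and non-increasing in $n$, the first is non-increasing in $\delta$, and $\cM(k,n,1/4)\leq 2\cR(k,n)$ by Markov's inequality. Our main result expresses the first in terms of the second.

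\begin{thm}\label{thm:estimation}
There are universal constants $C,c>0$ such that the following hold for every decomposable functional, $k \geq 2$ and $n\in\N$. For $\delta\in(0,1/4]$, put
\[
\rho(\delta) \coloneqq \cR(k_\delta,n_\delta) + \gamma\log k\cdot\biggl(\sqrt{\frac{L}{n}}\wedge 1\biggr).
\]
\begin{enumerate}
\item[(a)] There is an estimator $\hat F$, not depending on $\delta$, such that $\Prob_P\bigl(|\hat F - F(P)|>C\rho(\delta)\bigr)\leq\delta$ for all $P\in\cP_k$ and $\delta\in(0,1/4]$.
\item[(b)] Let $k\geq 4$. Then $\cM(k,n,\delta)\geq c\rho(\delta)$ if $L\leq k$, and $\cM(k,n,\delta)\geq c\rho(\delta)/|\cA|$ if $L>k$.
\end{enumerate}
\end{thm}

When $\gamma=0$, this is~\eqref{eq:law}. Some dependence on $|\cA|$ is unavoidable when $L>k$; see the remark after Proposition~\ref{prop:entropy}. The theorem rests on the next three results. The first is a direct application of the two-point lemma of \citet{ma2024}.

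\begin{lemma}\label{lem:twopoint}
For $k\geq2$, $n\in\N$ and $\delta\in(0,1/4]$, we have $\cM(k,n,\delta)\gtrsim B_k\bigl(\sqrt{L/n}\wedge1\bigr)$.
\end{lemma}

The second carries the whole of a constant-confidence lower bound, however it was obtained, to an exponentially small level.

\begin{prop}[Direct product bound]\label{prop:product}
Let $k,m,s,n\in\N$ satisfy $n\leq ms/2$, and let $0<\delta<2^{-9m}$. Then $\cM(mk,n,\delta)\geq\cM(k,s,1/4)/2$.
\end{prop}

The third upgrades a constant-confidence estimator to one with exponential tails, at the cost of a single symbol.

\begin{prop}[Exponential tails by dilution]\label{prop:tails}
Let $k,s,N\in\N$ and $r>\cM(k+1,s,1/4)$. There is an estimator $\tilde F$ based on $N$ observations such that, for each $P\in\cP_k$,
\[
N|\tilde F - F(P)|\leq 2r(N+16sT)
\]
for a random variable $T\geq0$ with $\E_P e^{T/64}\leq67$. In particular,
\begin{equation}\label{eq:risk-quantile}
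\cR(k,N)\lesssim\Bigl(1+\frac{s}{N}\Bigr)\cM(k+1,s,1/4).
\end{equation}
\end{prop}

Inequality~\eqref{eq:risk-quantile} plays the role of \citet[Theorem~8 and Proposition~9]{ma2024}, in that it turns a risk lower bound into a quantile lower bound. For decomposable functionals, the risk bound need not be local.

We turn to testing. For $0\leq\varepsilon_1<\varepsilon_2$, let $\cN(k,\varepsilon_1,\varepsilon_2,\delta)$ be the least $n\in\N$ for which some test based on $n$ observations from $P\in\cP_k$ distinguishes $F(P)\leq\varepsilon_1$ from $F(P)\geq\varepsilon_2$ with both error probabilities at most $\delta$. We set it to $\infty$ if there is no such $n$.

\begin{thm}\label{thm:testing}
Suppose that $\gamma=0$, $f\geq0$ and $f(c_0)=0$. Let $k\geq2$, $\delta\in(0,1/4]$ and $0\leq\varepsilon_1<\varepsilon_2$, and write $\cN_0\coloneqq\cN(k_\delta,\varepsilon_1,\varepsilon_2,1/4)$.
\begin{enumerate}
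\item[(a)] We have $\cN(k,\varepsilon_1/32,2\varepsilon_2,\delta)\leq10^5L\,\cN_0$.
\item[(b)] If $L\leq k$, then $\cN(k,\varepsilon_1,\varepsilon_2,\delta)\geq L(\cN_0-1)/32$.
\end{enumerate}
\end{thm}

We have made no attempt to optimise the constants. The procedures behind part~(a) of both theorems call a constant-confidence procedure polynomially many times, so they inherit polynomial running time from it when its error bound is explicit.

\section{Examples}\label{sec:examples}

Each example below starts from a published constant-confidence rate, recorded in Appendix~\ref{app:known}. No further construction of estimators or priors is needed.

\subsection{Entropy}

Here $\cP_k$ is the set of all distributions on $[k]$ and $F=H$. The upper bound is attained by a $\delta$-independent estimator.

\begin{prop}\label{prop:entropy}
There are universal constants $C_1,\varepsilon_0>0$ such that, for $k\geq2$, $\delta\in(0,1/4]$ and $n\geq C_1(k/\Lambda+L)$,
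\begin{equation}\label{eq:entropy}
\cM(k,n,\delta)\asymp\frac{k}{n\log(e+k/L)}+\log k\cdot\sqrt{\frac{L}{n}}.
\end{equation}
Moreover, for $\varepsilon\in(0,\varepsilon_0]$, the least $n$ with $\cM(k,n,\delta)\leq\varepsilon$ is of order
\[
\frac{k}{\varepsilon\log(e+k/L)}+\frac{L\log^2k}{\varepsilon^2}.
\]
\end{prop}

\begin{remark}
If $L\leq k^{1-\beta}$ for a fixed $\beta>0$, then~\eqref{eq:entropy} is the risk plus the two-point term of Lemma~\ref{lem:twopoint}. In general it is larger. For instance, when $n=k$ is large and $L=\lceil k/\log^4k\rceil$, the risk and the two-point term are both of order $1/\log k$, whereas the minimax quantile is of order $1/\log\log k$.

The proposition also shows that the constant in Theorem~\ref{thm:estimation}(b) cannot be universal when $L>k$. Take $k=4$, let $\cC$ contain all distributions on $\cA$, and let $F=H(W\mid Z)=H(Z,W)-H(Z)$, with $|\cA|=\lceil n^{2/3}\rceil$ and $L=\lceil n^{1/4}\rceil$. For large $n$, estimating the two entropies separately gives $\cM(4,n,\delta)\lesssim n^{-1/3}$, but $\cR(2,n_\delta)\gtrsim n^{-1/12}/\log n$ by Lemma~\ref{lem:known}(a).
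\end{remark}

\begin{proof}
We have $k_\delta\asymp1+k/L$, $\log k_\delta\asymp\Lambda$ and $n_\delta\asymp n/L$. If $C_1 \geq 1$ is large enough, then $n_\delta\geq C_0k_\delta/\log k_\delta$, so Lemma~\ref{lem:known}(a) gives
\[
\cR(k_\delta,n_\delta)\asymp\frac{k+L}{n\Lambda}+\Lambda\sqrt{\frac{L}{n}}.
\]
Since $1\leq\Lambda\leq2\log k$ and $L\leq n$, the quantity $\rho(\delta)$ has the order of the right-hand side of~\eqref{eq:entropy}. As $|\cA|=1$, Theorem~\ref{thm:estimation} proves the upper bound for $k\geq2$ and the lower bound for $k\geq4$. When $k\leq3$, the second term in~\eqref{eq:entropy} dominates up to a constant, and the lower bound is Lemma~\ref{lem:twopoint}.

At $n_0\coloneqq\lceil C_1(k/\Lambda+L)\rceil$, the right-hand side of~\eqref{eq:entropy} is bounded below by a positive universal constant. Choose $\varepsilon_0 \leq 1$ so that $\cM(k,n_0,\delta)>\varepsilon_0$ for all $k$ and $\delta$. By monotonicity, every $n$ with $\cM(k,n,\delta)\leq\varepsilon_0$ exceeds $n_0$, and the last claim follows on inverting~\eqref{eq:entropy}.
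\end{proof}

\subsection{Total variation distance}

Suppose that we have $n$ observations from each of two unknown distributions $p,q$ on $[k]$. Write $\cM_{\TV}(k,n,\delta)$ and $\cR_{\TV}(k,n)$ for the minimax quantile and risk of estimating $\TV(p,q)$. The upper limit on $n$ below comes only from the range in which the cited risk bound is stated.

\begin{prop}\label{prop:tv}
There is a universal constant $C_2>0$ such that, for $a>1$, $k\geq6$, $\delta\in(0,1/4]$ with $L\leq k/2$, and $C_2k/\Lambda\leq n\leq L(k/L)^a$,
\[
\cM_{\TV}(k,n,\delta)\asymp_a\sqrt{\frac{k}{n\log(e+k/L)}}.
\]
\end{prop}

\begin{proof}
Let $\cC$ be the set of all distributions on $\cA=\{1,2\}$, and take $f(c)=|c(1)-c(2)|$ and $\gamma=0$, so that $F(P)=\sum_z|P(z,1)-P(z,2)|$. We compare the two problems.

Given samples of size $n$ from $p$ and $q$, we can use fair coins to simulate $n$ observations from the distribution with $P(z,1)=p(z)/2$ and $P(z,2)=q(z)/2$, for which $F(P)=\TV(p,q)$. Conversely, given $P\in\cP_k$, let $p$ be the distribution of the variable that equals $Z$ if $W=1$ and $k+1$ otherwise. Let $q$ be that of the variable that equals $Z$ if $W=2$ and $k+2$ otherwise. Then $2n$ observations from $P$ yield $n$ from each of $p$ and $q$, and $F(P)=2\TV(p,q)-1$. Hence
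\begin{equation}\label{eq:tv-compare}
\cM_{\TV}(k,n,\delta)\leq\cM(k,n,\delta),\qquad\cM(k,2n,\delta)\leq2\cM_{\TV}(k+2,n,\delta),
\end{equation}
and the same inequalities hold for the risks. By Lemma~\ref{lem:known}(b), there is a universal $C'$ such that $\cR(\kappa,\nu)\asymp_b\sqrt{\kappa/(\nu\log\kappa)}$ whenever $\kappa \geq 2$ and $C'\kappa/\log\kappa\leq\nu\leq\kappa^b$.

Now apply Theorem~\ref{thm:estimation} at $(k,n)$ for the upper bound and at $(k-2,2n)$ for the lower bound, noting that $k-2\geq L\vee4$. In both cases the reduced alphabet size $\kappa$ and sample size $\nu$ satisfy $\kappa\asymp k/L$ and $\nu\asymp n/L$. For large enough $C_2$, they also satisfy $C'\kappa/\log\kappa\leq\nu\leq\kappa^{2a+2}$. The result follows from~\eqref{eq:tv-compare}.
\end{proof}

\subsection{Conditional independence testing}

Let $P$ be the distribution of $(Z,X,Y)$ on $[k]\times\{0,1\}^2$. Let $d(P)$ be its total variation distance from the set of distributions under which $X$ and $Y$ are conditionally independent given $Z$. Write $\cN_{\mathrm{CI}}(k,\varepsilon,\delta)$ for the least sample size with which $d(P)=0$ can be distinguished from $d(P)\geq\varepsilon$, with both error probabilities at most $\delta$.

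\begin{prop}\label{prop:ci}
There is a universal constant $\varepsilon_0>0$ such that, for $k\geq2$, $\varepsilon\in(0,\varepsilon_0]$ and $\delta\in(0,1/4]$,
\[
\cN_{\mathrm{CI}}(k,\varepsilon,\delta)\asymp\frac{\sqrt{kL}+L}{\varepsilon^2}+\biggl(\frac{k^{7/8}L^{1/8}}{\varepsilon}\wedge\frac{k^{6/7}L^{1/7}}{\varepsilon^{8/7}}\biggr).
\]
\end{prop}

\begin{remark}
For fixed $\varepsilon$ and $L \leq k$, confidence thus costs a factor $L^{1/7}$, in place of the factor $L$ from majority voting. As a check on the method, consider the closeness testing rate $k^{2/3}/\varepsilon^{4/3}+k^{1/2}/\varepsilon^2$ of \citet{chan2014}. Replacing $k$ by $k_\delta$ and multiplying by $L$ gives the order $k^{2/3}L^{1/3}/\varepsilon^{4/3}+(\sqrt{kL}+L)/\varepsilon^2$, which is the rate found by \citet{diakonikolas2021}.
\end{remark}

\begin{proof}
Let $\cC$ be the set of all distributions on $\cA=\{0,1\}^2$, let $\gamma=0$, and let $f(c)$ be the total variation distance between $c$ and the product of its marginals. Take $c_0$ to be uniform. We first show that
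\begin{equation}\label{eq:ci-distance}
d(P)\leq F(P)\leq6d(P).
\end{equation}
The first inequality follows by replacing each $P_z$ by the product of its marginals. For the second, let $Q$ be conditionally independent, with product conditional distributions $Q_z$. Replacing the $Z$-marginal of $Q$ by that of $P$ moves $Q$ by at most $\TV(P,Q)$, so $\sum_zP(Z=z)\TV(P_z,Q_z)\leq2\TV(P,Q)$. By the triangle inequality, $f(P_z)\leq3\TV(P_z,Q_z)$, and~\eqref{eq:ci-distance} follows.

Consequently, $\cN_{\mathrm{CI}}(k,\varepsilon,\delta)\leq\cN(k,0,\varepsilon,\delta)\leq\cN_{\mathrm{CI}}(k,\varepsilon/6,\delta)$. Let $\Psi$ be the rate in Lemma~\ref{lem:known}(c). Theorem~\ref{thm:testing} gives $\cN_{\mathrm{CI}}(k,\varepsilon,\delta)\lesssim L\Psi(k_\delta,\varepsilon)$. If $L\leq k$ and $\varepsilon_0$ is small enough, it also gives
\[
\cN_{\mathrm{CI}}(k,\varepsilon,\delta)\geq\cN(k,0,6\varepsilon,\delta)\geq\frac{L}{32}\bigl\{\cN_{\mathrm{CI}}(k_\delta,6\varepsilon,1/4)-1\bigr\}\gtrsim L\Psi(k_\delta,\varepsilon).
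\]
Since $k_\delta\asymp1+k/L$, the quantity $L\Psi(k_\delta,\varepsilon)$ has the stated order.

If $L>k$, that order is $L/\varepsilon^2$. Let $Z=1$ almost surely, and compare $c_0$ with the distribution $c_1(x,y)=1/4+3\varepsilon(-1)^{x+y}$. We have $f(c_1)=6\varepsilon$, so the latter is in the alternative by~\eqref{eq:ci-distance}, and $\KL(c_1,c_0)\leq144\varepsilon^2$. A test with both errors at most $\delta$ requires $\TV(c_1^{\otimes n},c_0^{\otimes n})\geq1-2\delta$. By Lemma~\ref{lem:lecam}, this forces $144n\varepsilon^2>L/10$.
\end{proof}

\section{Proofs from Section~\ref{sec:setup}}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:twopoint}]
Let $\eta\coloneqq(\sqrt{L/n}\wedge1)/14$ and $c_1,c_2\in\cC$. Let $P_\pm$ give probability $1/2\pm\eta$ to $Z=1$ and the remainder to $Z=2$, with conditional distributions $c_1$ and $c_2$. Bounding the Kullback--Leibler divergence by the $\chi^2$-divergence gives $n\KL(P_+,P_-)\leq17n\eta^2\leq L/10$. The two values of $H(Z)$ agree, so Lemma~\ref{lem:lecam} yields $\cM(k,n,\delta)\geq\eta|f(c_1)-f(c_2)|$.

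Next, let $Q_t$ give probability $1-t$ to $Z=1$ and $t/(k-1)$ to each other symbol, with every conditional distribution equal to $c_0$. Then $n\KL(Q_{1/3-\eta},Q_{1/3})\leq9n\eta^2/2\leq L/10$. For $t\in(0,1/3]$, the derivative of $t\mapsto F(Q_t)$ is $\gamma\log\{(k-1)(1-t)/t\}\geq\gamma\log k$. Hence $\cM(k,n,\delta)\geq(\eta\gamma\log k)/2$. Combining the two bounds completes the proof.
\end{proof}

The direct product arguments share the following construction. Given $P^{(1)},\ldots,P^{(m)}\in\cP_k$, their \emph{gluing} is the distribution $P\in\cP_{mk}$ that chooses one of $m$ disjoint copies of $[k]$ uniformly at random, and draws from $P^{(j)}$ on the $j$th copy. To generate a sample from $P$, take independent uniform labels $J_1,\ldots,J_n\in[m]$ and, independently, an infinite sample from each $P^{(j)}$. Let the $i$th observation be the next unused element of sample $J_i$. Write $X^{(j)}$ for the first $s$ elements of sample $j$, and let $E$ be the event that no label occurs more than $s$ times. On $E$, the data are a function of the labels and $X^{(1)},\ldots,X^{(m)}$. By Lemma~\ref{lem:occupancy}, $\Prob(E)\geq4^{-m}$ when $n\leq ms/2$.

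\begin{proof}[Proof of Proposition~\ref{prop:product}]
We may assume that $\cM(k,s,1/4)>0$. Let $0<r<\cM(k,s,1/4)$, and let $G$ be the finite set of integer multiples of $r$ within distance $r$ of the interval $[\inf_{\cP_k}F,\sup_{\cP_k}F]$. No randomised $G$-valued estimator based on $s$ observations has $\sup_P\Prob_P(|\hat F-F(P)|>r)\leq1/4$. The sample space is finite, so by Lemma~\ref{lem:minimax} there is a finitely supported prior $\pi$ on $\cP_k$ under which every such estimator has average error probability greater than $1/4$.

For a sample $x$ of size $s$ with positive marginal probability, define the posterior quantiles
\[
l(x)\coloneqq\min\{v:\pi(F\leq v\mid x)\geq1/16\},\qquad u(x)\coloneqq\max\{v:\pi(F\geq v\mid x)\geq1/16\}.
\]
Then $l(x)\leq u(x)$, and $F\in[l(x),u(x)]$ with posterior probability at least $7/8$. If $u(x)-l(x)\leq r$, then $[u(x)-r,l(x)+r]$ contains a point of $G$, and this point is within $r$ of every element of $[l(x),u(x)]$. An estimator that reports such a point whenever $u(x)-l(x)\leq r$ has average error probability at most $1/8+\Prob\{u(X)-l(X)>r\}$, where $X$ has the marginal distribution of the sample. Therefore
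\begin{equation}\label{eq:spread}
\Prob\{u(X)-l(X)>r\}>1/8.
\end{equation}

Now draw $P^{(1)},\ldots,P^{(m)}$ independently from $\pi$, and let $P$ be their gluing. By~\eqref{eq:chain}, $F(P)=m^{-1}\sum_jF(P^{(j)})+\gamma\log m$. Let $E'$ be the event that $u(X^{(j)})-l(X^{(j)})>r$ for every $j$. It is independent of $E$, so $\Prob(E\cap E')\geq4^{-m}8^{-m}$ by~\eqref{eq:spread}.

Fix an estimator $\hat F$ based on $n$ observations. Condition on its internal randomisation, the labels and $X^{(1)},\ldots,X^{(m)}$, and suppose that $E\cap E'$ occurs. Then $\hat F$ is fixed, and the $P^{(j)}$ are independent with distributions $\pi(\cdot\mid X^{(j)})$. Each of the events
\[
\bigcap_{j=1}^m\bigl\{F(P^{(j)})\leq l(X^{(j)})\bigr\}\qquad\text{and}\qquad\bigcap_{j=1}^m\bigl\{F(P^{(j)})\geq u(X^{(j)})\bigr\}
\]
has conditional probability at least $16^{-m}$. Every value of $F(P)$ on the second exceeds every value on the first by more than $r$. So $|\hat F-F(P)|>r/2$ throughout at least one of them. It follows that
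\[
\Prob\bigl(|\hat F-F(P)|>r/2\bigr)\geq4^{-m}8^{-m}16^{-m}=2^{-9m}>\delta.
\]
The same inequality then holds for some fixed $P\in\cP_{mk}$. Thus $\cM(mk,n,\delta)\geq r/2$, and we let $r$ increase to $\cM(k,s,1/4)$.
\end{proof}

For the upper bounds, we need to run a procedure that expects $s$ observations when we may have fewer. For an integer $b\geq0$, put
\[
t_b\coloneqq1\wedge\frac{b\vee1}{8s}.
\]
Given $b$ observations from $P$, we simulate $s$ observations from $P^{[t_b]}$ as follows. Independently for each of them, take the next unused observation from $P$ with probability $t_b$, and otherwise generate the artificial symbol. If the observations from $P$ run out, return an arbitrary answer. By Markov's inequality, this happens with probability at most $st_b/(b+1)\leq1/8$. Hence a procedure that fails with probability at most $1/4$ on a genuine sample from $P^{[t_b]}$ fails with probability at most $3/8$ in the \emph{diluted run} just described. By Hoeffding's inequality,
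\begin{equation}\label{eq:majority}
\Prob(\text{at least half of $q$ independent diluted runs fail})\leq e^{-q/32}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:tails}]
Take an estimator based on $s$ observations whose error exceeds $r$ with probability at most $1/4$, uniformly over $\cP_{k+1}$. Perform a diluted run on $b$ observations from $P\in\cP_k$, and invert the known affine relation~\eqref{eq:dilute}. This gives an estimate of $F(P)$ with error at most $r/t_b$, with probability at least $5/8$. When $b=0$, the estimate uses no data, so its success events for any two members of $\cP_k$ intersect. Therefore the interval $I_{N+1}\coloneqq[\inf_{\cP_k}F,\sup_{\cP_k}F]$ has length at most $2r/t_0=16rs$.

For $q\in[N]$, form $q$ disjoint batches of size $b=\lfloor N/q\rfloor\geq N/(2q)$, and compute the estimate above on each. Note that $r/t_b\leq r_q\coloneqq r(1+16sq/N)$. Let $I_q$ be the closed interval of radius $r_q$ centred at a median of these $q$ estimates. By~\eqref{eq:majority}, $\Prob_P(F(P)\notin I_q)\leq e^{-q/32}$. For every $q\in[N+1]$, the length of $I_q$ is at most $2r(1+16sq/N)$.

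Let $\tilde F$ be the point selected from $I_1,\ldots,I_{N+1}$ by Lemma~\ref{lem:select}. Let $T$ be the least $q$ such that $F(P)\in I_q\cap\cdots\cap I_{N+1}$. Both $\tilde F$ and $F(P)$ lie in $I_T$, so $N|\tilde F-F(P)|\leq2r(N+16sT)$. For $q\geq1$, the event $\{T=q+1\}$ implies $F(P)\notin I_q$. Hence
\[
\E_Pe^{T/64}\leq e^{1/64}\biggl(1+\sum_{q=1}^\infty e^{-q/64}\biggr)\leq67.
\]
In particular $\E_PT^2\lesssim1$, which gives~\eqref{eq:risk-quantile}.
\end{proof}

Both upper bounds use the same partition of the alphabet. Put $m\coloneqq2L\wedge k$, and split $[k]$ into $m$ non-empty blocks of size at most $\lceil k/m\rceil$. We have
\begin{equation}\label{eq:blocksize}
\lceil k/m\rceil\leq k_\delta-1.
\end{equation}
This is clear if $m=k$. Otherwise it follows from $\lceil v/2\rceil\leq v-1$ with $v=\lceil k/L\rceil\geq3$. Define $w$ and $P^{(j)}\in\cP_{k_\delta-1}$ as in~\eqref{eq:chain}. Let $J_i$ be the block containing the $i$th observation, and let $N_j$ be the number of observations in block $j$. Conditionally on $J_1,\ldots,J_n$, the blocks contain independent samples of sizes $N_j$ from the distributions $P^{(j)}$. We always use independent randomisation in different blocks.

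\begin{proof}[Proof of Theorem~\ref{thm:estimation}]
(a) By Lemma~\ref{lem:twopoint} at level $1/4$, and because $n_\delta\leq2\{1\vee(n/L)\}$,
\[
\cR(k_\delta,n_\delta)\geq\frac12\cM(k_\delta,n_\delta,1/4)\gtrsim\frac{\sup f-\inf f}{\sqrt{n_\delta}}\gtrsim(\sup f-\inf f)\biggl(\sqrt{\frac{L}{n}}\wedge1\biggr).
\]
Therefore
\begin{equation}\label{eq:range}
B_k\bigl(\sqrt{L/n}\wedge1\bigr)\lesssim\rho(\delta).
\end{equation}
The quantities $k_\delta$, $n_\delta$ and $\rho(\delta)$ depend on $\delta$ only through $L$. We first construct an estimator for each fixed $L\in\{2,\ldots,n\}$.

Put $s\coloneqq n_\delta\leq2n/L$ and $r\coloneqq2\cM(k_\delta,s,1/4)$. Then $r\leq4\cR(k_\delta,n_\delta)$, and $r>0$ by Lemma~\ref{lem:twopoint}. In each block with $N_j\geq1$, let $\tilde F_j$ be the estimator of $F_j\coloneqq F(P^{(j)})$ from Proposition~\ref{prop:tails}, which applies by~\eqref{eq:blocksize}, and let $T_j$ be the associated random variable. Set $\tilde F_j=T_j=0$ if $N_j=0$. With $\hat w_j\coloneqq N_j/n$, define
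\[
\hat F_L\coloneqq\sum_{j=1}^m\hat w_j\tilde F_j+\gamma H(\hat w).
\]
By~\eqref{eq:chain},
\begin{equation}\label{eq:three}
|\hat F_L-F(P)|\leq\biggl(2r+\frac{32rs}{n}\sum_{j=1}^mT_j\biggr)+\biggl|\frac1n\sum_{i=1}^nF_{J_i}-\E F_{J_1}\biggr|+\gamma|H(\hat w)-H(w)|.
\end{equation}

Let $x\coloneqq L+3$. Conditioning on the labels gives $\E\exp(\sum_jT_j/64)\leq67^m$. So, with probability at least $1-e^{-x}$, we have $\sum_jT_j\leq64(m\log67+x)\lesssim L$, and then the first term in~\eqref{eq:three} is $\lesssim r$. By Hoeffding's inequality, the second is at most $B_k\sqrt{x/(2n)}$ with probability at least $1-2e^{-x}$. By Lemma~\ref{lem:plugin}, the third is $\lesssim\gamma\log k\cdot\sqrt{L/n}$ with probability at least $1-3e^{-x}$. Now $6e^{-x}\leq e^{-L}/2$. In view of~\eqref{eq:range}, there is a universal $C'$ such that the closed interval $I_L$ with centre $\hat F_L$ and radius $C'\rho(\delta)$ misses $F(P)$ with probability at most $e^{-L}/2$.

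Let $I_{n+1}\coloneqq[\inf f,\sup f+\gamma\log k]$, and let $\hat F$ be the point selected from $I_2,\ldots,I_{n+1}$ by Lemma~\ref{lem:select}. Consider any $\delta\in(0,1/4]$. If $L\leq n$, then $F(P)\in I_L\cap\cdots\cap I_{n+1}$ except with probability $\sum_{q\geq L}e^{-q}/2\leq e^{-L}\leq\delta$, and on this event $|\hat F-F(P)|\leq2C'\rho(\delta)$. If $L>n$, then $|\hat F-F(P)|\leq B_k\lesssim\rho(\delta)$ surely, by~\eqref{eq:range}.

(b) Lemma~\ref{lem:twopoint} accounts for the second term in $\rho(\delta)$, so it remains to bound $\cR(k_\delta,n_\delta)$ in terms of $\cM(k,n,\delta)$. We distinguish three cases.

\emph{Case 1: $L<8$.} Here $k_\delta+1\leq k$, because $k\geq4$ and $L\geq2$, and also $n\leq8n_\delta$. By~\eqref{eq:risk-quantile} with $s=n$,
\[
\cR(k_\delta,n_\delta)\lesssim\cM(k_\delta+1,n,1/4)\leq\cM(k,n,\delta).
\]

\emph{Case 2: $8\leq L\leq k$.} Take $m\coloneqq\lfloor L/8\rfloor\geq L/16$ and $s\coloneqq\lceil2n/m\rceil\leq33n_\delta$. Then $\delta<e^{-(L-1)}\leq2^{-9m}$. Since $k_\delta+1\leq3k/L$, we also have $m(k_\delta+1)\leq k$. By~\eqref{eq:risk-quantile} and Proposition~\ref{prop:product},
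\[
\cR(k_\delta,n_\delta)\lesssim\cM(k_\delta+1,s,1/4)\leq2\cM(k,n,\delta).
\]

\emph{Case 3: $L>k$.} Now $k_\delta=2$, and $\cR(2,n_\delta)\lesssim\cM(3,n_\delta,1/4)$ by~\eqref{eq:risk-quantile}. Let $h^2(P,Q)\coloneqq1-\sum_y\sqrt{P(y)Q(y)}$ be the squared Hellinger distance, and let $\hat P$ be the empirical distribution of $n_\delta$ observations from $P\in\cP_3$. As $2h^2$ is at most the $\chi^2$-divergence, $\E h^2(\hat P,P)\leq3|\cA|/(2n_\delta)$. Thus $h^2(\hat P,P)\leq6|\cA|/n_\delta$ with probability at least $3/4$. Estimate $F(P)$ by $F(Q)$ for some $Q\in\cP_3$ with $h^2(\hat P,Q)\leq6|\cA|/n_\delta$, if one exists. The triangle inequality for $h$ shows that
\[
\cM(3,n_\delta,1/4)\leq\sup\bigl\{|F(P)-F(Q)|:P,Q\in\cP_3,\ h^2(P,Q)\leq24|\cA|/n_\delta\bigr\}.
\]
For any such pair and $t\coloneqq1/(960|\cA|)$, the dilutions belong to $\cP_4\subseteq\cP_k$ and satisfy
\[
h^2(P^{[t]},Q^{[t]})=th^2(P,Q)\leq\frac{1}{40n_\delta}\leq\frac{1}{40}\Bigl(1\wedge\frac{L}{n}\Bigr).
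\]
By Lemma~\ref{lem:lecam} and~\eqref{eq:dilute}, $t|F(P)-F(Q)|\leq2\cM(k,n,\delta)$. Hence $\cR(2,n_\delta)\lesssim|\cA|\,\cM(k,n,\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:testing}]
(a) We may assume that $s\coloneqq\cN_0$ is finite. Fix a test on $\cP_{k_\delta}$ that uses $s$ observations and has both errors at most $1/4$. For $Q\in\cP_{k_\delta-1}$, identity~\eqref{eq:dilute} reads $F(Q^{[t]})=tF(Q)$. We claim that
\begin{equation}\label{eq:bounded}
F(Q)<8s\varepsilon_2.
\end{equation}
If not, then $Q^{[t_0]}$ belongs to the alternative. With probability at least $7/8$, a sample of size $s$ from it contains only the artificial symbol. Its distribution is therefore within total variation distance $1/8$ of that of a sample from a null distribution, which contradicts the existence of the test.

We next define a score $S$ from $N$ observations from $Q$. For each $q\in[N]$, perform diluted runs of the test on $q$ disjoint batches of size $b=\lfloor N/q\rfloor$, and say that $q$ \emph{fires} if more than half of them reject. Let $S$ be the largest $q$ that fires, with $S=0$ if there is none or if $N=0$. Put
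\[
V(Q)\coloneqq1\wedge\frac{F(Q)}{8s\varepsilon_1},\qquad U(Q)\coloneqq\frac{F(Q)\mathbf{1}_{\{F(Q)\geq\varepsilon_2\}}}{16s\varepsilon_2}.
\]
When $\varepsilon_1=0$, we interpret $V(Q)$ as $\mathbf{1}_{\{F(Q)>0\}}$. By~\eqref{eq:bounded}, $U(Q)\leq1/2$.

If $NV(Q)<q\leq N$, then $t_bF(Q)\leq NF(Q)/(8sq)\leq\varepsilon_1$. By~\eqref{eq:majority}, such a $q$ fires with probability at most $e^{-q/32}$. Therefore
\begin{equation}\label{eq:score-upper}
\E e^{S/64}\leq e^{NV(Q)/64}+\sum_{q=1}^\infty e^{-q/64}\leq65e^{NV(Q)/64}.
\end{equation}
In the other direction, let $q\coloneqq\lfloor NU(Q)\rfloor$. If $q\geq1$, then $F(Q)\geq\varepsilon_2$ and $b\geq N/(2q)\geq8s\varepsilon_2/F(Q)$, so $t_bF(Q)\geq\varepsilon_2$. This $q$ then fires with probability at least $1-e^{-q/32}$. Whether or not $q\geq1$, we obtain
\begin{equation}\label{eq:score-lower}
\E e^{-S/32}\leq2e^{-q/32}\leq3e^{-NU(Q)/32}.
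\end{equation}

Now take $n\coloneqq10^5Ls$ observations from $P\in\cP_k$. Partition the alphabet into $m=2L\wedge k$ blocks as above, compute the score $S_j$ in each block, and reject if $\sum_jS_j\geq n/(64s)$.

Suppose that $F(P)\leq\varepsilon_1/32$. By~\eqref{eq:chain}, $\sum_jw_jV(P^{(j)})\leq1/(256s)$. Condition on the labels, apply~\eqref{eq:score-upper}, and use $e^{v/64}\leq1+v/32$ for $v\in[0,1]$. This gives
\[
\E\exp\biggl(\frac1{64}\sum_jS_j\biggr)\leq65^m\biggl(\sum_jw_je^{V(P^{(j)})/64}\biggr)^n\leq65^me^{n/(8192s)}.
\]
By Markov's inequality, we reject with probability at most $65^me^{-n/(8192s)}$.

Suppose instead that $F(P)\geq2\varepsilon_2$. Then $\sum_jw_jU(P^{(j)})\geq\{F(P)-\varepsilon_2\}/(16s\varepsilon_2)\geq1/(16s)$. By~\eqref{eq:score-lower} and the bound $e^{-v/32}\leq1-v/64$ for $v\in[0,1]$,
\[
\E\exp\biggl(-\frac1{32}\sum_jS_j\biggr)\leq3^m\biggl(\sum_jw_je^{-U(P^{(j)})/32}\biggr)^n\leq3^me^{-n/(1024s)}.
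\]
So we fail to reject with probability at most $3^me^{-n/(2048s)}$. Since $m\leq2L$, both error probabilities are at most $e^{-L}\leq\delta$.

(b) If $L<8$, the claim follows from monotonicity, as $k_\delta\leq k$. Otherwise take $m\coloneqq\lfloor L/8\rfloor\geq L/16$, so that $mk_\delta\leq k$ and $\delta<2^{-9m}$. We may assume that $\cN_0\geq2$. Let $s\in\N$ satisfy $s<\cN_0$.

For every test on $\cP_{k_\delta}$ with $s$ observations, the two worst-case error probabilities sum to more than $1/4$. By Lemma~\ref{lem:minimax}, there are finitely supported priors $\pi_0$ on the null and $\pi_1$ on the alternative under which the two average errors of every test sum to more than $1/4$. Equivalently, the marginal mass functions $\mu_0,\mu_1$ of the sample satisfy $\sum_x\mu_0(x)\wedge\mu_1(x)>1/4$.

For $i\in\{0,1\}$, glue $m$ independent draws from $\pi_i$. By~\eqref{eq:chain}, the result lies in the null when $i=0$ and in the alternative when $i=1$. Let $n\leq ms/2$. On the event $E$, a test is a function of the labels, its randomisation and $(X^{(1)},\ldots,X^{(m)})$, and this last vector has distribution $\mu_i^{\otimes m}$. The two average error probabilities therefore sum to at least
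\[
\Prob(E)\sum_{x_1,\ldots,x_m}\biggl(\prod_j\mu_0(x_j)\wedge\prod_j\mu_1(x_j)\biggr)\geq4^{-m}\biggl(\sum_x\mu_0(x)\wedge\mu_1(x)\biggr)^m>16^{-m}>2\delta.
\]
Hence $\cN(k,\varepsilon_1,\varepsilon_2,\delta)>ms/2\geq Ls/32$ for every such $s$, which proves the claim.
\end{proof}

\appendix

\section{Known bounds}\label{app:known}

The first lemma is the high-probability two-point bound of \citet[Theorem~4, Lemma~5 and Corollary~6]{ma2024}, in the form that we use. It covers randomised estimators because appending independent randomness to the data changes none of the divergences.

\begin{lemma}\label{lem:lecam}
Let $P,Q\in\cP_k$ and $\delta\in(0,1/4]$. If $\TV(P^{\otimes n},Q^{\otimes n})<1-2\delta$, then $\cM(k,n,\delta)\geq|F(P)-F(Q)|/2$. The condition holds if $n\KL(P,Q)\leq L/10$, or if $h^2(P,Q)\leq\{1\wedge(L/n)\}/40$.
\end{lemma}

To check the two sufficient conditions, note that $\log\frac{1}{4\delta(1-\delta)}\geq\frac15\log(1/\delta)>L/10$ for $\delta\leq1/4$. The standard inequalities $\TV^2\leq1-e^{-n\KL(P,Q)}$ and $\TV^2\leq1-\{1-h^2(P,Q)\}^{2n}$ for the product distributions then give $\TV^2\leq1-e^{-L/10}<(1-2\delta)^2$ in either case.

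The next lemma collects the constant-confidence rates. It is used only in Section~\ref{sec:examples}.

\begin{lemma}\label{lem:known}
There are universal constants $C_0,\varepsilon_*>0$ such that the following hold for $k\geq2$.
\begin{enumerate}
\item[(a)] \emph{\citep[Theorem~1]{wu2016}} For entropy, if $n\geq C_0k/\log k$, then
\[
\cR(k,n)\asymp\frac{k}{n\log k}+\frac{\log k}{\sqrt n}.
\]
\item[(b)] \emph{\citep{jiao2018}} If $a>1$ and $C_0k/\log k\leq n\leq k^a$, then $\cR_{\TV}(k,n)\asymp_a\sqrt{k/(n\log k)}$.
\item[(c)] \emph{\citep{canonne2018}} If $\varepsilon\in(0,\varepsilon_*]$, then
\[
\cN_{\mathrm{CI}}(k,\varepsilon,1/4)\asymp\Psi(k,\varepsilon)\coloneqq\frac{k^{1/2}}{\varepsilon^2}\vee\biggl(\frac{k^{7/8}}{\varepsilon}\wedge\frac{k^{6/7}}{\varepsilon^{8/7}}\biggr).
\]
\end{enumerate}
\end{lemma}

Part~(b) was proved for Poisson sample sizes, and part~(c) for error probability $1/3$. Neither convention affects more than the constants. Finally, we use the following case of the minimax theorem \citep{sion1958}.

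\begin{lemma}\label{lem:minimax}
Let $D$ be a non-empty compact convex subset of a Euclidean space, and let $(g_\theta)_{\theta\in\Theta}$ be affine functions from $D$ to a common bounded interval. If $\sup_\theta g_\theta(\phi)>1/4$ for every $\phi\in D$, then there is a finitely supported distribution $\pi$ on $\Theta$ with $\sum_\theta\pi(\theta)g_\theta(\phi)>1/4$ for every $\phi\in D$.
\end{lemma}

In our applications, $D$ is the set of randomised rules from a finite sample space to a finite action space. For testing, $\theta$ is a pair consisting of a null and an alternative distribution, and $g_\theta$ is the sum of the two error probabilities.

\section{Auxiliary lemmas}

The first lemma is the interval selection rule used by \citet{devroye2016}.

\begin{lemma}\label{lem:select}
Let $I_1,\ldots,I_M$ be non-empty compact intervals. Let $\hat q$ be the least $q$ such that $I_q\cap\cdots\cap I_M\neq\emptyset$, and let $\hat v$ be the left endpoint of $I_{\hat q}\cap\cdots\cap I_M$. Then $\hat v\in I_q$ whenever $I_q\cap\cdots\cap I_M\neq\emptyset$. In particular, $\hat v\in I_M$.
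\end{lemma}

\begin{proof}
Any such $q$ satisfies $q\geq\hat q$, and $\hat v$ belongs to each of $I_{\hat q},\ldots,I_M$.
\end{proof}

The second shows that it costs only a constant factor per block to require that no block is oversampled.

\begin{lemma}\label{lem:occupancy}
Let $m,s,n\in\N$ with $n\leq ms/2$. Among $n$ independent uniform labels in $[m]$, the probability that no label occurs more than $s$ times is at least $4^{-m}$.
\end{lemma}

\begin{proof}
Write $g(n)$ for this probability, which is non-increasing in $n$. Let $Y_1,\ldots,Y_m$ be independent Poisson random variables with mean $s$, and let $Y$ be their sum. Since $s$ is an integer, it is a median of $Y_1$ \citep{choi1994}. The mass function of $Y_1$ is non-decreasing on $\{0,\ldots,s\}$, and at least half of the points of this set are at least $s/2$. Hence $\Prob(s/2\leq Y_1\leq s)\geq1/4$. Given $Y$, the vector $(Y_1,\ldots,Y_m)$ has the distribution of the counts of $Y$ uniform labels. Therefore
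\[
4^{-m}\leq\Prob\Bigl(Y\geq ms/2,\ \max_jY_j\leq s\Bigr)=\E\bigl\{g(Y)\mathbf{1}_{\{Y\geq ms/2\}}\bigr\}\leq g(n).\qedhere
\]
\end{proof}

The last lemma controls the empirical entropy of the block labels.

\begin{lemma}\label{lem:plugin}
Let $2\leq L\leq n$ and $m\leq2L$, and put $x\coloneqq L+3$. Let $\hat w$ be the empirical distribution of independent observations $J_1,\ldots,J_n$ from a distribution $w$ on $[m]$. With probability at least $1-3e^{-x}$,
\[
|H(\hat w)-H(w)|\lesssim\log(2m)\sqrt{\frac{L}{n}}.
\]
\end{lemma}

\begin{proof}
With $Y_i\coloneqq\log(1/w_{J_i})\geq0$, we have
\[
H(\hat w)-H(w)=\frac1n\sum_{i=1}^n(Y_i-\E Y_i)-\KL(\hat w,w).
\]
Since $\E e^{Y_1/2}=\sum_j\sqrt{w_j}\leq\sqrt m$, Jensen's inequality shows that the sub-exponential norm of $Y_1$ is $\lesssim\log(2m)$. By Bernstein's inequality \citep[Theorem~2.8.1]{vershynin2018}, the average has absolute value $\lesssim\log(2m)(\sqrt{x/n}+x/n)$ with probability at least $1-2e^{-x}$.

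Each possible value $v$ of $\hat w$ has probability at most $e^{-n\KL(v,w)}$ \citep[Theorem~11.1.4]{cover2006}. The number of possible values is at most
\[
\binom{n+m}{m}\leq\{e(1+n/m)\}^m\leq e^{m+\sqrt{mn}}.
\]
So $\KL(\hat w,w)\leq(m+\sqrt{mn}+x)/n$ with probability at least $1-e^{-x}$. The result follows because $m\lesssim L$, $x\lesssim L$ and $L\leq n$.
\end{proof}

\end{document}
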